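\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sd}{sd}

\title[Moment comparison in general environments]{Moment Comparison Inequalities for Polymers in General Environments and the Critical 2d Stochastic Heat Flow}
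\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Xie showed that $\log\E[Z^p]/(p(p-1))$ is nondecreasing in $p$ when $Z$ is a normalized partition function in a Gaussian environment, and asked about other environments. We prove such comparison inequalities for general disorder, uniformly over all path measures. For $p<0$ the comparison holds with a finite constant exactly when a single weight has a finite $p$-th moment. For infinitely divisible disorder it holds with constant one exactly when there are no negative jumps. At high temperature we find the optimal constant exactly if the third cumulant is nonzero, and to second order otherwise. In two dimensions we then compare every real moment, from both sides, with the $\frac{p(p-1)}2$-th power of the second moment, uniformly in the polymer length and the averaging radius. For the Critical 2d Stochastic Heat Flow averaged over any ball, the logarithms of these two quantities differ by at most $C_p/\log(1+e^{-\vartheta}/t)$, for all times $t$ and couplings $\vartheta$.
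\end{abstract}

\keywords{Moment comparison, tensorization, negative moments, directed polymers, critical stochastic heat flow}
\subjclass[2020]{Primary 60E15, 60K37; Secondary 60H15, 82D60}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
The Critical 2d Stochastic Heat Flow (SHF) $\sZ^\vartheta$ of Caravenna, Sun and Zygouras \cite{CSZ23} is the scaling limit of the two-dimensional directed polymer in random environment (DPRE) in its critical window. Liu and Xie \cite{LX} recently proved two results on its moments. The first is that
\begin{equation}\label{eq:LX1}
p\longmapsto\frac{\log\E[Z^p]}{p(p-1)}\quad\text{is nondecreasing}
\end{equation}
if $Z$ is a mean-one partition function with Gaussian disorder, or a normalized mass of the SHF \cite[Theorems 1.2 and 1.6]{LX}. This comes from the Gaussian convexity property of \cite{AC,Chen}. The second concerns the uniform density $\cU_r$ on the ball $B(0,r)$. For fixed $p\in\R$, $t>0$ and $\vartheta\in\R$,
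\begin{equation}\label{eq:LX2}
\E[\sZ_t^\vartheta(\cU_r)^p]\asymp\E[\sZ_t^\vartheta(\cU_r)^2]^{p(p-1)/2}\qquad\text{as }r\downarrow0
\end{equation}
\cite[Theorem 1.8]{LX}. This sharpens the integer moment estimates of \cite{LZ}; see \cite{BTZ,Huang} for fractional moments.

Inequality \eqref{eq:LX1} bounds every negative moment by the second moment. It has since been used to construct the critical 2d KPZ process \cite{KPZ} and to find the maximum of the critical polymer field \cite{CNZ}. Both works assume Gaussian disorder. The extension to other laws is raised in \cite[Remark 1.3]{LX}. It needs a different method, because Bernoulli and Poisson variables are not convex functions of Gaussian vectors.

For non-Gaussian disorder, negative moments are usually derived from a concentration assumption together with a gradient estimate \cite{CTT,CSZ20}. As explained in \cite{LX}, the gradient estimate fails at criticality. In the weak disorder phase, martingale arguments give negative moments of small order \cite{Junk,BM}.

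This paper makes two contributions. We extend \eqref{eq:LX1} to general disorder, with an optimal hypothesis and, at high temperature, with optimal constants. We then prove a version of \eqref{eq:LX2} for the DPRE with general disorder which is uniform in all the parameters, and deduce the same uniformity for the SHF.

\subsection{Main results}

\subsubsection{Moment comparison for general disorder}
Let $X>0$ be a nonconstant random variable with $\E X=1$, and let $X_1,X_2,\dots$ be independent copies. A \emph{partition function} is a variable
\begin{equation}\label{eq:Z}
Z=\sum_{I\subset\{1,\dots,n\}}\mathsf a(I)\prod_{i\in I}X_i,
\end{equation}
where $n\ge1$ and $\mathsf a$ is any probability on subsets. This covers normalized DPRE partition functions in every dimension, with arbitrary finitely supported boundary conditions. Put $\|Z\|_p=(\E Z^p)^{1/p}$, $\|Z\|_0=e^{\E\log Z}$, and
\[
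\psi_Z(p):=\frac{\log\|Z\|_p}{p-1}\in[0,\infty],\qquad p\ne1 .
\]
This is the function in \eqref{eq:LX1}, with $\psi_Z(0)=-\E\log Z$. For $p<q$, both different from $1$, let $K_X(p,q)$ be the smallest constant such that
\[
\psi_Z(p)\le K_X(p,q)\,\psi_Z(q)\qquad\text{for every partition function }Z .
\]
Thus \eqref{eq:LX1} says that $K_X\le1$ for log-normal $X$. For $0<p<q$, log-convexity of moments gives $K_X(p,q)\le q/p$. Our first theorem decides when the constant is finite for $p<0$.

\begin{theorem}[Arbitrary weights]\label{thm:A}
For $p<0$ and $D\ge1$ there is $C=C(p,D)$ with the following property. If $\E X^p-1\le D(1-\E\sqrt X)$, then every partition function satisfies
\begin{equation}\label{eq:A}
\E[Z^p]\le\big(\E\sqrt Z\big)^{-C}.
\end{equation}
Consequently, if $p<0$, $q>p$ and $\psi_X(q)<\infty$, then $K_X(p,q)<\infty$ if and only if $\E X^p<\infty$.
\end{theorem}

No concentration property is assumed, and no positive moment beyond the first. The bound \eqref{eq:A} remains useful when the second moment diverges, because it only asks that $Z$ does not tend to zero in probability.

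\begin{theorem}[Infinitely divisible disorder]\label{thm:B}
Suppose that $\log X$ is infinitely divisible. Then $\psi_Z$ is nondecreasing for every partition function $Z$ if and only if the L\'evy measure of $\log X$ does not charge $(-\infty,0)$.
\end{theorem}

So \eqref{eq:LX1} holds unchanged for Poisson and gamma disorder and for the log-gamma polymer, at every temperature where the weights are integrable. The Gaussian case is recovered as well.

Next let $\omega$ have mean $0$, variance $1$, and $\lambda(b):=\log\E e^{b\omega}<\infty$ for $b$ near $0$. Put
\begin{equation}\label{eq:X}
X=e^{\beta\omega-\lambda(\beta)},\qquad \kappa_3=\E\omega^3,\qquad\kappa_3^-=\max\{-\kappa_3,0\},\qquad\kappa_4=\E\omega^4-3 .
\end{equation}

\begin{theorem}[Optimal constant at high temperature]\label{thm:C}
Fix $p<q$, both different from $1$.
\begin{enumerate}
\item If $\kappa_3\neq0$, then for all sufficiently small $\beta>0$,
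\begin{equation}\label{eq:C1}
K_X(p,q)=\max\Big\{1,\frac{\psi_X(p)}{\psi_X(q)}\Big\}.
\end{equation}
This equals $1$ if $\kappa_3>0$, and $1+\frac{q-p}3|\kappa_3|\beta+O(\beta^2)$ if $\kappa_3<0$.
\item If $\kappa_3=0$, then $K_X(p,q)=1+(q-p)\gamma\beta^2+o(\beta^2)$ as $\beta\downarrow0$, where
\[
\gamma:=\max_{0\le m\le1}\Big\{-\kappa_4\Big(\frac{m(1-m)}2+\frac{(p+q+1)m^2}{12}\Big)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
One might conjecture that \eqref{eq:C1} holds for every law. It does not. For $\omega=\pm1$ we have $\psi_X(-1)=\psi_X(0)$, while $Z=(X_1+X_2)/2$ satisfies
\[
\psi_Z(-1)=\tfrac12\log\tfrac{1+\cosh^2\beta}2>\tfrac12\log\cosh\beta=\psi_Z(0).
\]
In particular \eqref{eq:LX1} fails for this disorder at every $\beta>0$.
\end{remark}

\subsubsection{Moments estimate for the 2d DPRE and the SHF}
Let $(X_{n,x})$ be independent copies of \eqref{eq:X}. Let $S$ be a simple random walk on $\mathbb Z^2$, with law $\rP$, whose starting point has law $\varphi$. Define
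\[
Z_N(\varphi):=\rE\Big[\prod_{n=1}^NX_{n,S_n}\Big],\qquad\sigma^2:=\var X,\qquad L:=e^{\pi/\sigma^2},\qquad\Xi(T):=\frac1{\log(1+1/T)} .
\]
The critical window is $N\asymp L$. We assume that, for some $R,D\ge1$,
\begin{equation}\label{eq:phi}
\varphi\text{ is supported on }\{x:\ |x|\le R,\ x_1+x_2\text{ even}\},\qquad\max\varphi\le D/R^2 .
\end{equation}
The point-to-plane partition function is the case $R=D=1$.

\begin{theorem}[DPRE]\label{thm:D}
For $p\in\R$ and $D\ge1$ there are $C,\beta_0>0$, depending only on $p$, $D$ and the law of $\omega$, such that for all $\beta\in(0,\beta_0]$, $N\ge1$, $R\ge1$ and $\varphi$ as in \eqref{eq:phi},
\begin{equation}\label{eq:D}
\Big|\log\E[Z_N(\varphi)^p]-\frac{p(p-1)}2\log\E[Z_N(\varphi)^2]\Big|\le C\Big(\Xi(N/L)+\kappa_3^-\beta\log\frac1\beta\Big).
\end{equation}
\end{theorem}

Hence $\E[Z^p]\asymp\E[Z^2]^{p(p-1)/2}$ up to and including the critical window. The ratio tends to $1$ whenever $\beta\to0$ and $N/L\to0$.

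\begin{theorem}[SHF]\label{thm:E}
For $p\in\R$ there is $C_p$ such that for all $t>0$, $\vartheta\in\R$ and $r>0$,
\begin{equation}\label{eq:E}
\Big|\log\E[\sZ_t^\vartheta(\cU_r)^p]-\frac{p(p-1)}2\log\E[\sZ_t^\vartheta(\cU_r)^2]\Big|\le\frac{C_p}{\log(1+e^{-\vartheta}/t)} .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:E} contains \eqref{eq:LX2}. Uniformity in the parameters was obtained in \cite{BTZ} for an upper bound with $p\in(0,1)$ and $r\le\sqrt t$. That bound decays as $te^\vartheta\to\infty$ and is not implied by \eqref{eq:E}. On the lattice, subcritical moments were computed in \cite{LyZ,CZ}. For critical Gaussian disorder, \cite{KPZ} shows that $\E\log Z=-\frac12\log\log N+O(1)$ for the point-to-plane partition function.
\end{remark}

\begin{remark}
The right side of \eqref{eq:E} grows linearly in $te^\vartheta$, and for $p=3$ this is optimal. Indeed, the variance formula recalled in \cite[Section 3]{LX} reads
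\[
\var\sZ_t^0(f)=4\pi\int_0^t\|e^{s\Delta/2}f\|_{L^2}^2\int_0^\infty\frac{(t-s)^y}{\Gamma(y+1)}\dd y\dd s .
\]
For large $t$ it gives $\E\sZ_t^0(\cU_1)^2\ge ce^t$ and $\var\sZ_t^0(\cU_r)\le Ce^t/r^2$. Take $r^2=e^t$, so that the second moment is bounded. The ball contains $cr^2$ disjoint unit balls, so \eqref{eq:LX1} gives $\E\sZ^0_t(\cU_r)^3\ge cr^{-4}e^{3t}=ce^t$.

We do not prove a matching lower bound for small $te^\vartheta$, and we do not know whether the last term of \eqref{eq:D} is needed. The value of $K_X$ for a general law at fixed temperature also remains open.
\end{remark}

\subsection{Main ideas of the proofs}

\subsubsection{From Gaussian convexity to a one-site inequality}
A moment comparison is an interpolation inequality between three norms of $Z$, one of which is $\|Z\|_1$. In this form it cannot be proved one site at a time. We therefore let the three norms see three different external fields. The resulting inequality tensorizes, in the same way as the Pr\'ekopa--Leindler inequality and Maurey's property $(\tau)$ \cite{Maurey}. Convexity jointly in the exponent and the field is also what underlies the Gaussian argument of \cite{AC,Chen}.

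We are left with an inequality for three functions of one variable. Two facts replace the Gaussian structure. Since $Z$ is affine in each weight, the difference of the slopes of the two outer functions obeys a differential equation with a source of known sign. Moreover, any difference of slopes produces a quadratic gain in the inequality.

\subsubsection{Moments in two dimensions}
As in \cite{LX}, the comparison reduces Theorem \ref{thm:D} to an upper bound for integer moments and a lower bound for negative moments. For the first we use collision diagrams, as in \cite{CZ,LZ}, and the supersolution method of \cite{LX}. Our supersolution allows for collisions of three or more walks and has relative error $O(\Xi)$. For the second we use the geometric time blocks of \cite{GT} and a product change of measure, as in \cite{Huang,LX}. In place of their decoupling expansion we use the reverse H\"older inequality and a maximal correlation bound for the walk.

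\subsection{Structure of the paper}
Section \ref{sec:tensor} sets up the tensorization. Section \ref{sec:prelim} collects estimates for the 2d DPRE. Section \ref{sec:comp} proves Theorems \ref{thm:A}--\ref{thm:C}, and Section \ref{sec:2d} proves Theorems \ref{thm:D} and \ref{thm:E}.

\smallskip\noindent\textbf{Notation.} For a real random variable $Y$ we write $\Lambda_r(Y):=\log\|e^Y\|_r$. Positive constants $c,C$ may change from line to line.

\section{Tensorization and moment comparison}\label{sec:tensor}

Fix $r_0<r_1<r_2$ with $r_0\le1\le r_2$, and $t\in(0,1)$. Constants in this section depend on the $r_j$ and, locally uniformly, on $t$.

\subsection{Admissible triples}
Let $\cF_r$ be the class of functions $f(u)=\log\|A+e^uB\|_r$, where $A,B\ge0$ are random variables with $A+B>0$ and $\log\|A+B\|_r$ finite. These functions are nondecreasing and $1$-Lipschitz. The class is invariant under translation of $u$ and under addition of constants.

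\begin{definition}
A triple $(f_0,f_1,f_2)$ with $f_j\in\cF_{r_j}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
f_1((1-t)u+tv)\le(1-t)f_0(u)+tf_2(v),\qquad u,v\in\R .
\end{equation}
A real random variable $\zeta$, with all $\Lambda_{r_j}(\zeta)$ finite, has \emph{defect at most $\delta$} if every admissible triple satisfies
\[
\cM:=(1-t)\Lambda_{r_0}(f_0(\zeta))+t\Lambda_{r_2}(f_2(\zeta))-\Lambda_{r_1}(f_1(\zeta))\ge-\delta .
\]
\end{definition}

Adding a constant to $\zeta$ does not change this property. When checking it we may add constants to $f_0$ and $f_2$, provided we add their convex combination to $f_1$.

\begin{lemma}\label{lem:tensor}
Let $\zeta_1,\dots,\zeta_n$ be independent, with defects at most $\delta_1,\dots,\delta_n$. For any probability $\mathsf a$, the variable $Z=\sum_I\mathsf a(I)\exp(\sum_{i\in I}\zeta_i)$ satisfies
\begin{equation}\label{eq:three}
\|Z\|_{r_1}\le e^{\delta_1+\dots+\delta_n}\|Z\|_{r_0}^{1-t}\|Z\|_{r_2}^t .
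\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(u)=\log\sum_I\mathsf a(I)\exp(\sum_{i\in I}u_i)$. For $u\in\R^{n-k}$ put $\Phi_j^k(u)=\Lambda_{r_j}(\Phi(\zeta_1,\dots,\zeta_k,u))$. We claim that
\[
\Phi_1^k((1-t)u+tv)-\sum_{i\le k}\delta_i\le(1-t)\Phi_0^k(u)+t\Phi_2^k(v),\qquad u,v\in\R^{n-k}.
\]
For $k=0$ this is the convexity of $\Phi$. Suppose it holds for $k$, and freeze all coordinates of $u$ and $v$ but the first. Since $e^\Phi$ is affine in each $e^{u_i}$, the three resulting functions of one variable form an admissible triple. The defect bound for $\zeta_{k+1}$ and Fubini's theorem give the claim for $k+1$. The case $k=n$ is \eqref{eq:three}.
\end{proof}

Suppose now that $\{r_0,r_1,r_2\}=\{p,q,1\}$ with $p<q$, and put
\begin{equation}\label{eq:eta}
t_0=\frac{r_1-r_0}{r_2-r_0},\qquad\eta=(1-t)r_0+tr_2-r_1=(t-t_0)(r_2-r_0),\qquad\Sigma=(r_1-r_0)(r_2-r_1).
\end{equation}
When $\E Z=1$, inequality \eqref{eq:three} with zero defects is equivalent to $\psi_Z(p)\le K_t\psi_Z(q)$. Here $K_t=t/t_0$ if $p>1$, $K_t=(1-t_0)/(1-t)$ if $q<1$, and $K_t$ is the product of these two ratios if $p<1<q$. In all three cases
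\begin{equation}\label{eq:Kt}
K_{t_0}=1,\qquad K_t=1+(q-p)\eta/\Sigma+O(\eta^2).
\end{equation}

\subsection{Structure of admissible triples}
For an admissible triple we always write
\[
f=(1-t)f_0+tf_2,\qquad k=f_2-f_0,\qquad w=f'(1-f').
\]

\begin{lemma}\label{lem:struct}
There is a function $\cV\ge0$ with $|\cV'|\le C\cV$ such that
\begin{gather}
k''=(1-f_0'-f_2')k'+\cV,\label{eq:s1}\\
|f_j''-w|\le|k'|+\cV\le Cw\quad(j=0,2),\qquad|w'|\le Cw,\label{eq:s2}\\
f_1\le f-c\,(k')^2/w.\label{eq:s3}
\end{gather}
If $w$ vanishes somewhere, then $w\equiv k'\equiv0$, and we read $0/0$ as $0$.
\end{lemma}

\begin{proof}
Write $f_j(u)=\log\|A+e^uB\|_{r_j}$ and $\alpha=e^uB/(A+e^uB)\in[0,1]$. Let $\langle\cdot\rangle$ be the expectation with density proportional to $(A+e^uB)^{r_j}$. Differentiation gives
\begin{equation}\label{eq:f''}
f_j'=\langle\alpha\rangle,\qquad f_j''=f_j'(1-f_j')+(r_j-1)V_j,\qquad V_j:=\langle\alpha^2\rangle-\langle\alpha\rangle^2\in[0,f_j'(1-f_j')].
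\end{equation}
With an independent replica $\tilde\alpha$ we have $2V_j=\langle(\alpha-\tilde\alpha)^2\rangle$. Now $\partial_u(\alpha-\tilde\alpha)=(\alpha-\tilde\alpha)(1-\alpha-\tilde\alpha)$, and the logarithmic derivative of the density is at most $|r_j|$ in absolute value. Hence $|V_j'|\le CV_j$.

Put $\cV=(1-r_0)V_0+(r_2-1)V_2\ge0$. Then \eqref{eq:f''} gives \eqref{eq:s1} and the first inequality in \eqref{eq:s2}. Expanding the product $f'(1-f')$ shows that $f_i'(1-f_j')\le Cw$ for $i,j\in\{0,2\}$. Since $k'=f_2'(1-f_0')-f_0'(1-f_2')$, we get $|k'|+\cV\le Cw$. Also $|w'|\le|f''|\le Cw$.

Finally, for $|s|\le1$, \eqref{eq:adm} and Taylor's formula give
\begin{equation}\label{eq:shift}
f_1(u)\le(1-t)f_0(u+ts)+tf_2(u-(1-t)s)\le f(u)-t(1-t)sk'(u)+Cs^2w(u).
\end{equation}
Taking $s$ to be a small multiple of $k'(u)/w(u)$ proves \eqref{eq:s3}.
\end{proof}

We also note from \eqref{eq:f''} that $x\mapsto e^{f_j(\log x)}$ is concave when $r_j\le1$.

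\section{Preliminaries for the 2d DPRE and the SHF}\label{sec:prelim}

Let $q_n(x)$ be the transition probabilities of $S$. In rotated coordinates $S$ is a pair of independent one-dimensional walks, so $\max_xq_n(x)=(4^{-j}\binom{2j}j)^2$ with $j=\lceil n/2\rceil$. The sequence $(j+\frac14)(4^{-j}\binom{2j}j)^2$ increases to $1/\pi$. Therefore
\begin{equation}\label{eq:q}
\max_xq_n(x)\le\frac1{\pi(n/2+1/4)},\qquad n\ge0 .
\end{equation}
For even sites $z$ we also use the standard local limit estimates \cite[Chapter 2]{LL}
\begin{equation}\label{eq:llt}
q_{2n}(z)=\frac{e^{-|z|^2/2n}}{\pi n}+O(n^{-2}),\qquad\sum_x|q_n(x+z)-q_n(x)|\le\frac{C|z|}{\sqrt n}.
\end{equation}
In particular, with $\mathsf R_n=\sum_{j=1}^nq_{2j}(0)$, the difference $\pi\mathsf R_n-\log n$ converges.

The only input on the SHF in our proofs is the following convergence, stated in the normalization of \cite[Sections 1.2 and 3]{LX}.

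\begin{theorem}[\cite{CSZ23}]\label{thm:conv}
Let $\omega$ be Gaussian, and choose $\beta$ so that $\sigma^2=\mathsf R_{2n}^{-1}(1+\frac{\vartheta+\gamma_{\rm E}}{\log2n})$, where $\gamma_{\rm E}$ is Euler's constant. Let $\varphi_n$ be the law of the even site nearest to $\sqrt n\,x$, where $x$ has density $\cU_r$. Then $Z_{2\lfloor nt\rfloor-1}(\varphi_n)$ converges in law to $\sZ_t^\vartheta(\cU_r)$.
\end{theorem}

Let $\delta>0$ be a small constant, fixed in Subsection \ref{sec:upper}, and let $\beta$ be so small that $L\ge e^{2+1/\delta}$. For $x\ge0$ define
\[
M=\min\{N,\lfloor e^{-2-1/\delta}L\rfloor\},\qquad\bar x=\min\{\max\{x,1\},M\},\qquad g(x)=\frac1{\log(L/\bar x)-2},\qquad g_*=g(M).
\]
Then $\sigma^2/\pi\le g\le g_*\le\delta$, and $g'=g^2/x$ on $(1,M)$. All moments will be compared with
\[
\cE:=\log\frac{g_*}{g(R^2)}=\int_{\overline{R^2}}^Mg(x)\frac{\dd x}x .
\]
Considering the cases $M=N$ and $M<N$ separately, and using $\Xi(T)\ge T$, we find
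\begin{equation}\label{eq:basic}
g_*+\frac NM-1\le C\,\Xi(N/L),\qquad\cE\le C\log\frac1\beta,\qquad\sigma^2\cE\le\pi g_* .
\end{equation}

Introduce the cutoff $\chi(n)=\min\{1,e^{1-n/M}\}$, and put $\mu(n)=q_{2n}(0)\chi(n)\mathbf 1_{n\ge1}$ and
\[
U=\sum_{j\ge0}\sigma^{2j+2}\mu^{*j},\qquad\bar U(x)=\sum_{0\le v\le x}U(v),\qquad F(y)=\sum_{v\ge0}\frac{U(v)}{\pi(y+v/2)} .
\]

\begin{lemma}\label{lem:U}
We have $\bar U\le\pi g$. With an absolute constant $C$,
\[
F(y)\le\frac{g(y)+Cg(y)^2}y\quad(y>0),\qquad\bar U(x)\ge\pi g(x)-Cg(x)^2\quad(x=0,\dots,M).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:q}, $\sum_{n\le x}\mu(n)\le(\log\bar x+2)/\pi$. Summing a geometric series gives $\bar U\le\pi g$. Writing $(y+v/2)^{-1}$ as an integral, we obtain
\[
F(y)\le\frac1y\int_0^\infty\frac{g(2yz)}{(1+z)^2}\dd z .
\]
The function $1/g\ge1$ is $1$-Lipschitz in $\log x$. So $g(2yz)\le g(y)+s(1+s)g(y)^2$ with $s=|\log2z|$, and the bound on $F$ follows.

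For the lower bound, restrict $\mu$ to $[1,x]$ in the definition of $U$. The resulting measure has mass $\mathsf m=\sigma^2/(1-\sigma^2\mathsf R_x)=\pi g(x)+O(g(x)^2)$. Its first moment is $\mathsf m^2\sum_{n\le x}n\mu(n)\le\mathsf m^2x/\pi$. By Markov's inequality its mass beyond $x$ is at most $\mathsf m^2/\pi$.
\end{proof}

\section{Moment comparison inequalities for general disorder}\label{sec:comp}

\subsection{Arbitrary weights}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $(r_0,r_1,r_2)=(p,\frac12,1)$ and $t=1-\eps$. We show that $\log X$ has defect $0$ if $\eps=\eps(p,D)$ is small. Lemma \ref{lem:tensor} then gives $\|Z\|_{1/2}\le\|Z\|_p^\eps$, which is \eqref{eq:A}. In this proof constants depend only on $p$ and $D$, and not on $\eps$.

Given an admissible triple, put $F_j(x)=e^{f_j(\log x)}$. These functions are nondecreasing and concave. We normalize them so that $\E F_0(X)^p=1$ and $F_2(x)=1+m(x-1)$ with $m\in[0,1]$. Then
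\begin{equation}\label{eq:mult}
F_1(x^\eps y^{1-\eps})\le F_0(x)^\eps F_2(y)^{1-\eps},
\end{equation}
and we must prove $\E\sqrt{F_1(X)}\le1$. If $F_1(1)\le1$ this is Jensen's inequality, so assume $F_1(1)>1$.

\smallskip\noindent\textbf{Step 1: Pointwise bounds on $F_0$.}
Let $\eps'=\eps/(1-\eps)$, and assume $\eps'\le|p|/2$. The choice $y=x^{-\eps'}$ in \eqref{eq:mult} gives $F_0(x)^{-\eps'}\le1-m+mx^{-\eps'}$. Raising this to the power $|p|/(2\eps')\ge1$ and using convexity,
\begin{equation}\label{eq:low}
F_0(x)^{p/2}-1\le m(x^{p/2}-1).
\end{equation}
Let $x_*=\|X\|_p\in[(1+D)^{1/p},1]$. For constants $A,B\ge0$, the reverse Minkowski inequality gives $\|A+BX\|_p\ge A+Bx_*$. Applying this inside the norm that defines $F_0$, we get $F_0(x_*)\le\|F_0(X)\|_p=1$. By \eqref{eq:low}, $F_0(x_*/2)\ge1-Cm$. Concavity and monotonicity now give
\begin{equation}\label{eq:up}
F_0(x)-1\le Cm(x-x_*)_+\le Cm|x-1|+Cm(1-x_*).
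\end{equation}

\smallskip\noindent\textbf{Step 2: Integration.}
Put $\Upsilon(y)=\min\{y^2,|y|\}$ and $\tau=\E\Upsilon(m(X-1))$, so that $\tau\ge m^2\E\Upsilon(X-1)$. Any $Y\ge0$ of mean one satisfies
\begin{equation}\label{eq:hell}
1-\E\sqrt Y=\tfrac12\E(\sqrt Y-1)^2\asymp\E\Upsilon(Y-1).
\end{equation}
Let $\Psi(y)=y-1+(y^p-1)/|p|\ge0$. Then $\Psi(y)\asymp(y^{p/2}-1)^2$ for $y\le1$, and $\Psi(y)\asymp\Upsilon(y-1)$ for $y\ge1$. By the hypothesis and \eqref{eq:hell},
\[
m^2\,\E\Psi(X)=m^2(\E X^p-1)/|p|\le C\tau .
\]
Also $\Psi(x_*)\ge0$ means that $1-x_*\le\E\Psi(X)$. Use \eqref{eq:low} where $F_0(X)\le1$, and \eqref{eq:up} where $F_0(X)>1$. This yields
\[
\E F_0(X)-1=\E\Psi(F_0(X))\le Cm^2\E\Psi(X)+C\tau+Cm^2(1-x_*)^2\le C\tau .
\]
By \eqref{eq:hell}, $\E\sqrt{F_2(X)}\le1-c\tau$. Taking $x=y$ in \eqref{eq:mult} and using H\"older's inequality,
\[
\E\sqrt{F_1(X)}\le(1+C\tau)^{\eps/2}(1-c\tau)^{1-\eps}\le1
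\]
for small $\eps$. This proves \eqref{eq:A}.

\smallskip
If $\E X^p<\infty$, the hypothesis holds for some $D$, so $\psi_Z(p)\le C\psi_Z(\frac12)$. Moreover $\psi_Z(\frac12)\le2\max\{q,1-q\}\psi_Z(q)$. This follows from monotonicity of norms if $q\le\frac12$, and from log-convexity of moments if $q\ge\frac12$. Hence $K_X(p,q)<\infty$. The converse follows by taking $Z=X$.
\end{proof}

\subsection{Infinitely divisible disorder}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $p<q$ and take $t=t_0$ in \eqref{eq:eta}.

\smallskip\noindent\textbf{Step 1: One rare positive jump.}
Let $\zeta$ equal $z>0$ with probability $\rho$, and $0$ otherwise. We claim that its defect is at most $C_z\rho^2$.

Put $e_r(d)=\int_0^de^{rs}\dd s$. For $0\le d_0\le d_2$ and $d_1=(1-t)d_0+td_2$, we have
\begin{equation}\label{eq:er}
e_{r_1}(d_1)\le(1-t)e_{r_0}(d_0)+te_{r_2}(d_0)+\int_{d_0}^{d_1}e^{r_2s}\dd s\le(1-t)e_{r_0}(d_0)+te_{r_2}(d_2).
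\end{equation}
The first inequality uses convexity of $r\mapsto e_r(d_0)$, and the second uses $r_2>0$.

Normalize an admissible triple by $f_0(0)=f_2(0)=0$. Put $a=k'(0)\in[-1,1]$, $d_0=f_0(z)$, $d_2=f_2(z)$ and $d_1=f(z)$, so that all $d_j$ lie in $[0,z]$. Since $\cV\ge0$, \eqref{eq:s1} gives $k'(u)\ge-e^u|a|$ for $u\ge0$. Thus $d_2\ge d_0-C_z|a|$, and the outer inequality in \eqref{eq:er} holds up to an error $C_z|a|$. By \eqref{eq:s3}, $f_1(0)\le-ca^2$ and $f_1(z)\le d_1$.

A variable equal to $y_1$ with probability $\rho$ and to $y_0$ otherwise has $\Lambda_r=y_0+\rho e_r(y_1-y_0)+O(\rho^2)$, uniformly for bounded $y_1-y_0$. Therefore
\[
\cM\ge ca^2-C_z\rho|a|-C_z\rho^2\ge-C_z\rho^2 .
\]

\smallskip\noindent\textbf{Step 2: Limits.}
Suppose first that, up to a constant, $\log X$ is a finite positive combination of independent Poisson variables. Replace each of these by a sum of $l$ Bernoulli variables with parameter $O(1/l)$. The result has the form treated in Lemma \ref{lem:tensor}, with total defect $O(1/l)$. All exponential moments stay bounded as $l\to\infty$. Hence the norms converge, and \eqref{eq:three} holds without defect.

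Next suppose that the L\'evy measure is carried by $(0,z_0]$. The cumulant generating function is a linear term plus $\int_{[0,z_0]}z^{-2}(e^{sz}-1-sz)\,\Pi(\mathrm dz)$, where $\Pi$ is a finite measure whose atom at $0$ is the Gaussian part. Approximate $\Pi$ weakly by finitely supported measures on $(0,z_0]$. The cumulant generating functions converge on $\R$, so \eqref{eq:three} again passes to the limit.

In general, remove the jumps larger than $z_0$ and let $z_0\uparrow\infty$. The corresponding variables increase to $Z$, and their norms converge by monotone or dominated convergence. Thus $\psi_Z(p)\le\psi_Z(q)$.

\smallskip\noindent\textbf{Step 3: Necessity.}
Suppose that the L\'evy measure charges $(-\infty,-z]$ for some $z>0$. Splitting off these jumps gives $\log\E X^p\ge ce^{z|p|}-C|p|$ as $p\to-\infty$. Hence $\psi_X(p)\to\infty$, while $\psi_X(\frac12)<\infty$.
\end{proof}

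\subsection{The optimal constant at high temperature}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use \eqref{eq:eta} with $\eta\ge0$ small, and take $\zeta=\beta\omega$. We write $\cO(x)$ for a random variable bounded by $Cx(1+|\omega|)^Ce^{C\beta|\omega|}$. For small $\beta$ its expectation is $O(x)$. Put
\[
T(Y)=(1-t)\Lambda_{r_0}(Y)+t\Lambda_{r_2}(Y)-\Lambda_{r_1}(Y),\qquad\rho_r(Y)=e^{rY}/\E e^{rY}.
\]
We repeatedly use the identity $\frac{\mathrm d}{\mathrm ds}\Lambda_r(Y+sY')=\E[Y'\rho_r(Y+sY')]$, and the expansion
\begin{equation}\label{eq:rho}
\rho_r(Y)=1+r\hat Y+\tfrac{r^2}2(\hat Y^2-\E\hat Y^2)+\cO(x^3),\qquad\hat Y=Y-\E Y .
\end{equation}
The latter is valid when $|Y|\le|\zeta|$ and $Y=\cO(x)$ with $x\le\beta$.

\smallskip\noindent\textbf{Step 1: A general lower bound on $\cM$.}
Normalize an admissible triple by $f_0(0)=f_2(0)=0$, and set
\[
m=f'(0),\quad w_0=m(1-m),\quad a=k'(0),\quad b=\cV(0),\quad\Delta=(a^2+\beta^2b^2)^{1/2}\le Cw_0 .
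\]
Lemma \ref{lem:struct} and Gronwall's inequality give
\begin{equation}\label{eq:exp}
f(\zeta)=m\zeta+\cO(\beta^2w_0),\quad k'(\zeta)=a+b\zeta+\cO(\beta\Delta),\quad k(\zeta)=a\zeta+\tfrac b2\zeta^2+\cO(\beta^2\Delta).
\end{equation}
With all functions evaluated at $\zeta$, write $\cM=T(f)+I_1+I_2$, where
\[
I_1=\Lambda_{r_1}(f)-\Lambda_{r_1}(f_1),\qquad
I_2=t(1-t)\int_0^1\E\Big[k\,\big(\rho_{r_2}(f+s(1-t)k)-\rho_{r_0}(f-stk)\big)\Big]\dd s .
\]
The function $(k')^2/w$ is bounded. So the density $\rho_{r_1}$ is at least $ce^{-C|\zeta|}$ along the segment from $f$ to the right side of \eqref{eq:s3}. Since $w(\zeta)\le w_0e^{C|\zeta|}$ and $\E(a+b\zeta)^2=\Delta^2$,
\[
I_1\ge\frac c{w_0}\E\big[k'(\zeta)^2e^{-C|\zeta|}\big]\ge\frac{c\Delta^2}{w_0}.
\]
By \eqref{eq:rho} and \eqref{eq:exp}, the difference of densities in $I_2$ is $(r_2-r_0)m\zeta+\cO(\beta^2m+\beta\Delta)$. Hence
\begin{equation}\label{eq:I2}
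I_2=t(1-t)(r_2-r_0)\beta^2m\big(a+\tfrac12\beta b\kappa_3\big)+O(\beta^3m\Delta+\beta^2\Delta^2)=O(\beta^2m\Delta).
\end{equation}
Along the segment from $m\zeta$ to $f(\zeta)$, the combination $(1-t)\rho_{r_0}+t\rho_{r_2}-\rho_{r_1}$ is $\cO(\eta\beta m+\beta^2m^2)$. Thus $T(f)=T(m\zeta)+O(\beta^3mw_0(\eta+\beta m))$. By Young's inequality, $|I_2|$ is at most half of our lower bound for $I_1$, plus $C\beta^4m^2w_0$. Altogether,
\begin{equation}\label{eq:M}
\cM\ge T(m\zeta)+c\Delta^2/w_0-C\beta^3m^2(1-m)(\eta+\beta m).
\end{equation}
Since $\Lambda_r(x\omega)=\lambda(rx)/r$, we have $T(x\omega)=x^2\Theta(x)$, where $\Theta$ is analytic near $0$, affine in $\eta$, and
\begin{equation}\label{eq:Theta}
\Theta(x)=\frac\eta2+\frac{\Sigma\kappa_3}6x+\frac{\Sigma(p+q+1)\kappa_4}{24}x^2+O(\eta x+x^3),\qquad\Theta'(x)=\frac{\Sigma\kappa_3}6+O(\eta+x).
\end{equation}

\smallskip\noindent\textbf{Step 2: The case $\kappa_3\ne0$.}
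If $\kappa_3>0$, take $\eta=0$. Then \eqref{eq:M} gives $\cM\ge c\beta^3m^3-C\beta^4m^3\ge0$. So $\zeta$ has defect $0$, and $K_X\le1$.

If $\kappa_3<0$, choose $\eta$ so that $\Theta(\beta)=0$. Then $\eta=\Sigma|\kappa_3|\beta/3+O(\beta^2)$, and $\Theta(m\beta)\ge c\beta(1-m)$ by \eqref{eq:Theta}. Now \eqref{eq:M} gives $\cM\ge(c-C\beta)\beta^3m^2(1-m)\ge0$, so $K_X\le K_t$. The condition $\Theta(\beta)=0$ says that \eqref{eq:three} is an equality for $Z=X$. Therefore $K_t=\psi_X(p)/\psi_X(q)$, and \eqref{eq:Kt} gives its expansion.

Conversely, $Z=X$ shows that $K_X\ge\psi_X(p)/\psi_X(q)$. For $Z=1+s(X-1)$, both $\psi_Z(p)$ and $\psi_Z(q)$ are asymptotic to $s^2\var(X)/2$ as $s\downarrow0$, so $K_X\ge1$. This proves (1).

\smallskip\noindent\textbf{Step 3: Upper bound for $\kappa_3=0$.}
We claim that for $0\le\eta\le(\Sigma\gamma+1)\beta^2$,
\begin{equation}\label{eq:M2}
\cM\ge T(m\zeta)+\tfrac14\Sigma\kappa_4\beta^4m^2w_0-C\beta^5m^2 .
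\end{equation}
If $\Delta\ge C_*\beta^2mw_0$ with $C_*$ a large constant, this follows from \eqref{eq:M}. Otherwise $|a|+b\le C\beta w_0$. Then Lemma \ref{lem:struct} gives $f_j''(u)=w_0+\cO(\beta w_0)$ for $j=0,2$ and $|u|\le|\zeta|+\beta$. Use the first inequality of \eqref{eq:shift} with the constant shift $s=a/w_0=O(\beta^2m)$. It gives
\[
f_1(\zeta)\le f(\zeta)-t(1-t)\frac{a^2}{2w_0}+\cO(\beta^5m^2),
\]
and this upper bound differs from $f(\zeta)$ by at most $|s|$. Together with \eqref{eq:I2} and $t(1-t)(r_2-r_0)^2=\Sigma+O(\eta)$, we get
\[
I_1+I_2\ge t(1-t)\Big(\frac{a^2}{2w_0}+(r_2-r_0)\beta^2ma\Big)-C\beta^5m^2\ge-\tfrac12\Sigma\beta^4m^2w_0-C\beta^5m^2 .
\]
Moreover $f(\zeta)=m\zeta+\frac12w_0\zeta^2+\cO(\beta^3w_0)$. Along the segment from $m\zeta$ to $f(\zeta)$, \eqref{eq:rho} gives
\[
(1-t)\rho_{r_0}+t\rho_{r_2}-\rho_{r_1}=\tfrac12\Sigma m^2(\zeta^2-\beta^2)+\cO(\beta^3m).
\]
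Since $\var(\omega^2)=\kappa_4+2$, it follows that $T(f)=T(m\zeta)+\frac14\Sigma(\kappa_4+2)\beta^4m^2w_0+O(\beta^5m^2)$. Adding the two estimates proves \eqref{eq:M2}.

By \eqref{eq:Theta} and \eqref{eq:M2}, $\cM\ge\frac12m^2\beta^2(\eta-\Sigma\gamma\beta^2-C\beta^3)$. We take $\eta=\Sigma\gamma\beta^2+C\beta^3$, and \eqref{eq:Kt} gives $K_X\le1+(q-p)\gamma\beta^2+O(\beta^3)$.

\smallskip\noindent\textbf{Step 4: Lower bound for $\kappa_3=0$.}
Fix a rational $m\in(0,1]$, and let $\mathsf a$ be uniform on the subsets of $\{1,\dots,n\}$ of size $mn$. Up to a constant,
\[
\log Z=\beta m\sum_i\omega_i+\frac{\beta^2}2\sum_{i,j}\mathsf C_{ij}\omega_i\omega_j+O\Big(\beta^3\sum_i|\omega_i|^3\Big).
\]
Here $\mathsf C$ is the covariance matrix of $(\mathbf 1_{i\in I})_i$, which has diagonal entries $m(1-m)$ and zero row sums. The cumulants of $\log Z$ are therefore
\[
c_2=nm^2\beta^2+O(\beta^3),\quad c_3=\tfrac32n\kappa_4m^3(1-m)\beta^4+O(\beta^5),\quad c_4=n\kappa_4m^4\beta^4+O(\beta^5).
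\]
Since $\psi_Z(r)=\frac{c_2}2+\frac{c_3}6(r+1)+\frac{c_4}{24}(r^2+r+1)+O(\beta^5)$, we obtain
\[
\frac{\psi_Z(p)}{\psi_Z(q)}=1-(q-p)\kappa_4\Big(\frac{m(1-m)}2+\frac{(p+q+1)m^2}{12}\Big)\beta^2+O(\beta^3).
\]
Letting $\beta\downarrow0$ and then optimizing over $m$ completes the proof of (2).
\end{proof}

\section{Moments estimate for the 2d DPRE and the SHF}\label{sec:2d}

Write $Z=Z_N(\varphi)$, and fix an integer $h>\max\{p,3\}$. Constants may depend on $p$, $D$ and the law of $\omega$. We first deduce the theorems from Propositions \ref{prop:up} and \ref{prop:low} below.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We may assume $p\neq1$. Let $p_-=-|p|-1$. The two propositions and \eqref{eq:basic} give
\[
\psi_Z(h)\le\tfrac12\cE+C\,\Xi(N/L),\qquad\psi_Z(p_-)\ge\tfrac12\cE-C\,\Xi(N/L).
\]
For $r\in\{p,2\}$, Theorem \ref{thm:C} gives $K^{-1}\psi_Z(p_-)\le\psi_Z(r)\le K\psi_Z(h)$ with $K=1+C(\kappa_3^-\beta+\beta^2)$. By \eqref{eq:basic} and $\sigma\sim\beta$, this yields
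\begin{equation}\label{eq:psiE}
\big|\psi_Z(r)-\tfrac12\cE\big|\le C\Big(\Xi(N/L)+\kappa_3^-\beta\log\frac1\beta\Big).
\end{equation}
Subtracting the cases $r=p$ and $r=2$ proves \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
In Theorem \ref{thm:conv}, $\varphi_n$ satisfies \eqref{eq:phi} for large $n$, with $R=2r\sqrt n$ and $D=3$. Since $\log L=\pi\mathsf R_{2n}-\vartheta-\gamma_{\rm E}+o(1)$, we have $N/L\to c_0te^\vartheta$ with an absolute constant $c_0>0$. Also $\cE$ stays bounded, because $R^2\asymp L$. By \eqref{eq:psiE} every real moment is bounded in $n$, so every real moment converges. Now pass to the limit in \eqref{eq:D}, where $\kappa_3=0$, and use $\Xi(c_0T)\le C\,\Xi(T)$.
\end{proof}

\subsection{Upper bound for the integer moments}\label{sec:upper}
Consider $h$ independent copies of $S$. A \emph{collision} is a pair $(n,J)$ with $n\ge1$ and $J\subset\{1,\dots,h\}$, $|J|\ge2$. It \emph{occurs} if the walks in $J$ are at the same site at time $n$. A \emph{diagram} is any finite set of collisions. Its \emph{weight} is the probability that they all occur, multiplied by $|\E(X-1)^{|J|}|$ for each collision. This factor is $\sigma^2$ if $|J|=2$, and at most $C\sigma^3$ otherwise.

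Expand each factor $1+(X_{n,S_n}-1)$ in $Z^h$, and group the centered factors by site. This shows that $\E Z^h$ is at most the total weight of the diagrams with times in $[1,N]$. Likewise, $|\E(Z-1)^h|$ is at most the weight of those in which every walk appears.

List the collisions of a diagram in time order, breaking ties by a fixed order on the labels $J$. A \emph{pair vertex} is a maximal string of consecutive collisions with the same two-element label. A \emph{multiple vertex} is a single collision with $|J|\ge3$.

\begin{proposition}\label{prop:up}
If $\delta$ and then $\beta$ are small enough, then
\[
\E Z^h\le(1+Cg_*)\,e^{N/M-1}\,e^{\binom h2\cE}.
\]
Moreover, let $n\le M$. The diagrams with times in $(n/4,n]$, other than the empty one and those consisting of one pair vertex, have total weight at most $C(g(n)^2+g(n)n^{-3/4})$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A linear system for the upper bound.}
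Let $v_j$ be the duration of the $j$-th vertex. Let $u_j\ge0$ be the time gap before it, with $u_1\ge1$ measured from time $0$. The first collision forces two walks to meet, which has probability at most $\mathsf p(u_1):=\min\{D/R^2,1/(\pi u_1)\}$.

For each later collision, condition on every walk up to its last appearance in an earlier collision, or on its starting point if it has not appeared. We bound the conditional probability by \eqref{eq:q}.
\begin{itemize}
\item A non-initial collision of a pair vertex, after a gap $n$, costs $q_{2n}(0)$.
\item If vertex $j$ is a pair vertex, then vertex $j+1$ contains a walk that is absent from vertex $j$. This walk and a partner have together made at least $2u_{j+1}+u_j+v_j$ free steps. Their meeting costs at most $[\pi(u_{j+1}+\frac{u_j+v_j}2+\frac14)]^{-1}$.
\item If vertex $j$ is multiple, the meeting of two walks of vertex $j+1$ costs at most $2/(1+u_{j+1})$.
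\item At any multiple vertex $j\ge1$, a third walk costs a further factor $2/(1+u_j)$.
\end{itemize}
The gaps between consecutive collisions, including the first gap, sum to at most $N$. So the product of $\chi$ over these gaps is at least $e^{1-N/M}$. We insert this product and drop the constraint on the total time. Summing over the interior of a pair vertex of duration $v$ then gives $U(v)$.

Put $\nu=\binom h2-1$ and $\mathcal KG(u)=\sum_{u'\ge0}F(u'+\frac u2+\frac14)\chi(u')G(u')$. Suppose that nonnegative functions $P,Q$ satisfy
\begin{equation}\label{eq:sys}
P\ge\pi g_*+\mathcal K(\nu P+Q),\qquad Q(u)\ge\frac{C_0\sigma^3}{1+u}\Big(1+\sum_{u'\ge0}\frac{\chi(u')}{1+u'}(P+Q)(u')\Big),
\end{equation}
where $C_0$ accounts for the constants above and the number of labels. Consider the factors that follow the meeting of the first two walks of a vertex with preceding gap $u$, summed over all continuations. By induction on the number of vertices, this sum is at most $P(u)$ for a pair vertex with a given label, and at most $Q(u)$ for all multiple vertices together. Hence
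\begin{equation}\label{eq:tot}
e^{1-N/M}\,\E Z^h\le1+\sum_{u\ge1}\mathsf p(u)\chi(u)\big((\nu+1)P(u)+Q(u)\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: Construction of a supersolution.}
Let
\[
H(x)=\exp\Big(\nu\int_{\bar x}^M(g+C_2g^2)(y)\frac{\dd y}y\Big).
\]
The constant $C_2$ is chosen below, and $\delta$ is then taken so small that $C_2\delta\le1$ and $8\nu\delta\le1$. Thus $H\ge1$ is nonincreasing and $x^{1/4}H(x)$ is nondecreasing. On $(1,M)$ we have $0\le-(gH)'\le2\nu g^2H/x$, so
\begin{equation}\label{eq:gH}
g_*\le g(u)H(u)\le g_*+2\nu\int_{\bar u}^Mg^2H\frac{\dd x}x .
\end{equation}
We claim that, with an absolute constant $C_1$,
\begin{equation}\label{eq:KH}
\mathcal KH(u)\le\int_{\bar u}^M(g+C_1g^2)H\frac{\dd x}x+C_1g(u)H(u).
\end{equation}
For the terms $u'\le\bar u$, use $F(\frac u2+\frac14)\le Cg(u)/(1+u)$ and $\sum_{u'\le\bar u}H(u')\le C\bar uH(u)$. The terms $\bar u<u'\le M$ sum to at most $\int_{\bar u}^MFH$ by monotonicity, and Lemma \ref{lem:U} applies. The terms $u'>M$ sum to at most $MF(M)\le Cg_*$, which \eqref{eq:gH} absorbs. This proves \eqref{eq:KH}.

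Set $C_3=\nu C_1+1$ and $C_2=C_1+2C_3$. For a large constant $C_4$, define
\[
a=\frac{\pi g_*}{1-C_3g_*},\qquad P=aH,\qquad Q(u)=\frac{C_4\,a\,\sigma H(1)}{1+u}.
\]
We have $\sigma^2\le a$ and $\sigma^2\sum_{u'}\chi(u')/(1+u')\le C$. So the second inequality in \eqref{eq:sys} holds for large $C_4$ and small $\sigma$. Splitting the sum at $u'=u$, Lemma \ref{lem:U} gives
\[
\sum_{u'\ge0}\frac{F(u'+\frac u2+\frac14)}{1+u'}\le Cg(u)\frac{\log(2+u)}{1+u}.
\]
Since $H(1)\le(1+u)^{1/4}H(u)$, it follows that $\mathcal KQ\le agH$ for small $\sigma$. With \eqref{eq:gH} and \eqref{eq:KH} we obtain
\begin{equation}\label{eq:cont}
\mathcal K(\nu P+Q)(u)\le a\Big(\nu\int_{\bar u}^M(g+C_2g^2)H\frac{\dd x}x+C_3g_*\Big)=a\big(H(u)-1+C_3g_*\big).
\end{equation}
The right side equals $P(u)-\pi g_*$, so \eqref{eq:sys} holds.

\smallskip\noindent\textbf{Step 3: Summation.}
Let $x_0=\overline{R^2}$. In \eqref{eq:tot}, the $Q$-terms contribute at most $Cg_*H(1)R^{-2}\log(2+R^2)\le Cg_*H(x_0)$. The $P$-terms with $u\le x_0+1$ or $u>M$ also contribute at most $Cg_*H(x_0)$. Since $H\le(1+Cg_*)(g_*/g)^\nu$, the remaining terms contribute at most
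\[
(1+Cg_*)(\nu+1)g_*\int_{x_0}^M\Big(\frac{g_*}{g(x)}\Big)^\nu\frac{\dd x}x=(1+Cg_*)\big(e^{(\nu+1)\cE}-1\big).
\]
As $H(x_0)\le Ce^{\nu\cE}$, the first assertion follows.

For the second, run the argument with $N=M=n$. The weight in question is at most
\[
\sum_{n/4<u\le n}\mathsf p(u)\big((\nu+1)\mathcal K(\nu P+Q)(u)+Q(u)\big).
\]
In this range $H(u)-1\le Cg(n)$ and $Q(u)\le Cg(n)n^{-3/4}$, so \eqref{eq:cont} gives the bound.
\end{proof}

\subsection{Lower bound for the negative moments}

\begin{proposition}\label{prop:low}
For every $p<0$ and all small $\beta$, we have $\psi_Z(p)\ge\frac12\cE-Cg_*$.
\end{proposition}

Let $n_i=4^i\lceil C_5R^2\rceil$, where $C_5$ is a large absolute constant, and let $B_i=(n_{i-1},n_i]$. We first show that bounded functionals of the walk on different blocks almost factorize.

\begin{lemma}\label{lem:chain}
For $1\le i\le l$, let $\xi_i$ be a function of $(S_n)_{n\in B_i}$ with $|\xi_i|\le\frac18$. Then
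\[
\log\rE\prod_{i=1}^l(1+\xi_i)\le\sum_{i=1}^l\rE\xi_i+8\sum_{i=1}^l\rE\xi_i^2 .
\]
\end{lemma}

\begin{proof}
We first check that any centered function $G$ of $S_{n_i}$ satisfies
\begin{equation}\label{eq:maxcorr}
\var\rE[G\mid S_{n_{i-1}}]\le\tfrac38\var G .
\end{equation}
Given $S_0$, split the increments into four groups of $n_{i-1}$ steps. The conditional expectations of $G$ given the individual groups are independent and have the same variance. By Bessel's inequality this variance is at most $\frac14\var(G\mid S_0)$; compare \cite{DKS}.

It remains to show that $\var\rE[G\mid S_0]\le\frac18\var G$. Let $\mathsf P_x$ be the law of $S_{n_i}$ given $S_0=x$, and let $\mathsf P=\sum_x\varphi(x)\mathsf P_x$. By Cauchy--Schwarz and \eqref{eq:llt},
\[
(\mathsf P_xG)^2\le\|\mathsf P_x-\mathsf P\|_{\ell^1}\,(\mathsf P_xG^2+\mathsf PG^2)\le CRn_i^{-1/2}(\mathsf P_xG^2+\mathsf PG^2).
\]
Averaging over $x$ gives the required bound when $C_5$ is large.

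Now put $G_i=\rE[\prod_{j>i}(1+\xi_j)\mid S_{n_i}]$, $a_i=\rE G_i$, $b_i=\sd(G_i)/a_i$ and $s_i=(\rE\xi_i^2)^{1/2}$, where $\sd$ is the standard deviation. Since $G_{i-1}=\rE[(1+\xi_i)G_i\mid S_{n_{i-1}}]$ and $\frac38\le(\frac58)^2$,
\[
\tfrac78\le\frac{a_{i-1}}{a_i}\le1+\rE\xi_i+s_ib_i,\qquad\sd(G_{i-1})\le\tfrac58\sd(G_i)+\tfrac18\sd(G_i)+a_is_i .
\]
Hence $b_{i-1}\le\frac67b_i+\frac87s_i$. As $b_l=0$, this gives $\sum b_i^2\le64\sum s_i^2$. Summing $\log(a_{i-1}/a_i)$ over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
If $n_1>M$, then $\cE\le Cg_*$, and the claim follows from $\psi_Z\ge0$. Otherwise let $l$ be the largest index with $n_l\le M$. For $1\le i\le l$ put
\[
V_i=\rE\prod_{n\in B_i}X_{n,S_n}-1,\qquad v_i=\E V_i^2,\qquad g_i=g(n_i),\qquad\eps_i=g_i^2+2^{-i}g_i .
\]
The $V_i$ are independent and centered. Since $1/g_i\ge1/g_*+(l-i)\log4$, we have $\sum_i\eps_i\le Cg_*$.

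\smallskip\noindent\textbf{Step 1: Block estimates.}
With $S'$ an independent copy of $S$, define
\[
\ell_i(S)=\E\Big[V_i\prod_{n\in B_i}X_{n,S_n}\Big]=\rE'\prod_{n\in B_i}\big(1+\sigma^2\mathbf 1_{S_n=S_n'}\big)-1,\qquad\text{so that }\rE\ell_i=v_i .
\]
The diagrams that bound $|\E V_i^3|$, $\E V_i^4$ and $\rE\ell_i^2$ have times in $B_i$ and involve at least three walks. So Proposition \ref{prop:up} gives
\begin{equation}\label{eq:block}
v_i^2+|\E V_i^3|+\E V_i^4+\rE\ell_i^2\le C\eps_i .
\end{equation}
Decomposing at the first collision, $v_i=\sum_{n\in B_i}\rP^{\otimes2}(S_n=S_n')\,\bar U(n_i-n)$. By \eqref{eq:llt}, the probability is at least $(1-CR^2/n)/(\pi n)$. By Lemma \ref{lem:U}, $\bar U(x)\ge\pi g_i-Cg_i^2(1+\log(n_i/\bar x))$ for $x\le n_i$. Hence $v_i\ge g_i\log4-C\eps_i$. Since $g$ is nondecreasing,
\begin{equation}\label{eq:sumv}
\sum_iv_i\ge\int_{n_0}^{n_l}g(x)\frac{\dd x}x-Cg_*\ge\cE-Cg_* .
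\end{equation}

\smallskip\noindent\textbf{Step 2: Duality.}
Let $W_i$ be the point of $[-\frac18,\frac18]$ nearest to $(p-1)V_i$, and let $Y=\prod_i(1+W_i)$. With $p'=p/(p-1)\in(0,1)$, the reverse H\"older inequality gives
\begin{equation}\label{eq:RH}
\|Z\|_p\le\E[ZY]/\|Y\|_{p'} .
\end{equation}
The truncation acts only where $|V_i|\ge c$. So $|W_i^j-(p-1)^jV_i^j|\le CV_i^4$ for $1\le j\le4$, and $(1+V_i)|W_i-(p-1)V_i|\le CV_i^4$. A Taylor expansion with fourth-order remainder and \eqref{eq:block} give
\[
\log\|1+W_i\|_{p'}=\frac{p'-1}2(p-1)^2v_i+O(\eps_i)=\frac{p-1}2v_i+O(\eps_i).
\]
By independence of the disorder in different blocks,
\[
\E[ZY]=\rE\prod_i(1+\xi_i),\qquad\xi_i(S):=\E\Big[W_i\prod_{n\in B_i}X_{n,S_n}\Big]\in[-\tfrac18,\tfrac18].
\]
The error $e_i=\xi_i-(p-1)\ell_i$ satisfies $\rE|e_i|\le\E[(1+V_i)|W_i-(p-1)V_i|]\le C\eps_i$. Thus $\rE\xi_i=(p-1)v_i+O(\eps_i)$. Also
\[
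\xi_i^2=(p-1)\xi_i\ell_i+\xi_ie_i\le\tfrac12\xi_i^2+C\ell_i^2+|e_i|,
\]
so $\rE\xi_i^2\le C\eps_i$. Lemma \ref{lem:chain} now gives $\log\E[ZY]\le(p-1)\sum_iv_i+Cg_*$. Inserting both estimates in \eqref{eq:RH},
\[
\log\|Z\|_p\le\frac{p-1}2\sum_iv_i+Cg_* .
\]
Dividing by $p-1<0$ and using \eqref{eq:sumv} completes the proof.
\end{proof}

\end{document}
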